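# Lipschitz Classification of Feigenbaum Cantor Attractors

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Cantor attractor of an infinitely renormalizable unimodal mapping of bounded type as a subset of the line, without its dynamics. We prove that any piece of this set, known up to a bi-Lipschitz change of coordinate, determines the critical exponent and the tail of the combinatorics. This is a converse of the rigidity theorem, valid for every real exponent greater than one. For quadratic critical points the bi-Lipschitz and the $C^{1+\alpha}$ classifications therefore coincide. We also describe all $C^1$ equivalences between attractors.

## Contents

§1 Introduction.

§2 The Limit Geometry of an Attractor.

- §2.1 Cylinders and real bounds.
- §2.2 Towers and models.
- §2.3 Conformal measures.

§3 The Classification.

- §3.1 Pairs of models.
- §3.2 Germs at an endpoint.
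- §3.3 The proofs of the theorems.

## §1 Introduction

**Rigidity of attractors.** Feigenbaum, and Coullet and Tresser, observed that the small scale geometry of a period doubling attractor does not depend on the mapping, once the order of the critical point is fixed.

Work of D. Sullivan [S2] and C. McMullen [Mc] turned this into a theorem for quadratic critical points and bounded combinatorics. In the form proved by W. de Melo and A. Pinto [MP], it says that two such $C^2$ mappings with the same combinatorics are conjugate on their attractors by a $C^{1+\alpha}$ diffeomorphism of the line.

G. Birkhoff, M. Martens and C. Tresser [BMT] studied how the geometry varies inside one attractor. They proved the conjecture of Coullet and Tresser that the scaling ratios of the universal period doubling Cantor set themselves form a Cantor set.

M. Martens and W. de Melo [MM] proved that multipliers determine the smooth conjugacy class of an $S$-unimodal mapping with neither a periodic nor a Cantor attractor. Sullivan [S1] classified hyperbolic Cantor sets by their scaling functions (see also [BF]). In both results the two sets come with a conjugacy or a common coding.

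**The converse problem.** The rigidity theorem says that combinatorics determines geometry. We ask whether geometry determines combinatorics. No conjugacy is now given, and a mapping between two attractors has no evident reason to respect their renormalization cycles. Hausdorff dimension can separate individual examples, but it has to be computed case by case (see [Po]). To our knowledge the problem has not been settled even for $C^1$ changes of coordinate and quadratic critical points.

A *unimodal mapping* in this paper is a self-mapping of an interval of the form
$$f(x)=\psi(-|\phi(x)|^{\ell}),$$
where $\phi,\psi$ are $C^3$ diffeomorphisms and $\phi$ vanishes at an interior point. The real number $\ell=\ell_f>1$ is the *exponent*.

Let $A_f$ be the closure of the critical orbit. A *cycle* of period $q$ is a partition of $A_f$ into $q$ sets which are cyclically permuted by $f$ and have disjoint convex hulls. We assume that $f$ is infinitely renormalizable. Its cycles then form a sequence, each refining the one before, with periods $1=q_0<q_1<\cdots$. We also assume *bounded type*, meaning that the ratios $p_n=q_{n+1}/q_n$ are bounded.

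Let $J_n$ be the interval of the $n$-th cycle containing the critical value. The mapping $f^{q_n}$ permutes the $p_n$ intervals of the next cycle inside $J_n$. Ordering these intervals from the critical value, we get a permutation $\sigma_n(f)$. Two mappings have *the same tail* if there are $n,m$ such that
$$\sigma_{n+i}(f)=\sigma_{m+i}(g)\quad\text{for all } i\ge 0 .$$
In this case there is a canonical monotone conjugacy $\Theta_{n,m}$ between the return mappings on $A_f\cap J_n(f)$ and $A_g\cap J_m(g)$.

An *equivalence* between closed sets $A,B\subset\mathbf R$ is a homeomorphism $h:U\to V$ of open intervals with $h(A\cap U)=B\cap V\ne\emptyset$. It is a local object and is not assumed to respect any dynamics.

**Theorem A.** *Suppose $f$ and $g$ are infinitely renormalizable unimodal mappings of bounded type. If there is a bi-Lipschitz equivalence between $A_f$ and $A_g$, then $f$ and $g$ have the same exponent and the same tail.*

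**Corollary A1.** *Suppose in addition that $\ell_f=\ell_g=2$. The following are equivalent.*

1. *There is a bi-Lipschitz equivalence between $A_f$ and $A_g$.*
2. *There is a $C^{1+\alpha}$ equivalence, with nonzero derivative, for some $\alpha>0$.*
3. *The mappings $f$ and $g$ have the same tail.*

In particular, real quadratic polynomials with all $p_n\in\{2,3\}$ already give continuum many bi-Lipschitz classes. "Bi-Lipschitz" cannot be replaced by "quasisymmetric", since all Cantor sets of bounded geometry on the line are quasisymmetrically equivalent.

Differentiability at a single point can replace the Lipschitz condition. For smooth equivalences we get a complete description.

**Theorem B.** *Suppose $f$ and $g$ are as in Theorem A and $h$ is an equivalence between $A_f$ and $A_g$.*

*(a) If $h$ has a finite nonzero derivative at one point of $A_f$, then $f$ and $g$ have the same exponent and the same tail.*

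*(b) If $h$ is a $C^1$ diffeomorphism, then near each point of its domain it agrees on $A_f$ with $g^{l}\circ\Theta_{n,m}\circ f^{-k}$, for some $k,l,n,m$.*

**Corollary B1.** *If $(\sigma_n(f))$ is not eventually periodic, then every $C^1$ diffeomorphism between pieces of $A_f$ is locally an integer power of $f|A_f$.*

**The method.** We magnify an equivalence at a density point of a conformal measure, so that it preserves the measure exactly. The limit sets carry real analytic dynamics. At an endpoint of a gap, an equivalence is determined by a single number. This lets us recognize the germs of the dynamics from the set. Analytic continuation of these germs then finds the critical point.

Several tools are borrowed. Limit geometries come from [S1] and [BF], towers from [Mc], and the measures from S. Patterson [P]. The reduction of a bi-Lipschitz mapping to a measure preserving one goes back to D. Cooper and T. Pignataro [CP] and K. Falconer and D. Marsh [FM]. Deducing regularity from an identity between derivatives is the matching function technique of A. Gogolev and F. Rodriguez Hertz [GR]. Convergence of renormalization is not used, except through [MP] in Corollary A1.

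The proof needs the order of the line and bounded geometry. This leaves the following open.

**Question 1.** *Does Theorem A hold for bi-Lipschitz bijections that are not monotone? Does it hold for unbounded combinatorics?*

## §2 The Limit Geometry of an Attractor

We write $D$ for the derivative. A *gap* of a closed set is a component of its complement, and an *endpoint* is an endpoint of a gap.

### §2.1 Cylinders and real bounds.

We use the distance from the critical value as coordinate. Then $J_n=[0,R_n]$. The return mapping $f_n=f^{q_n}|J_n$ decreases from $f_n(0)=R_n$ to $0$ and then increases.

**Definition 1.** *The cylinders of level $n$ are the intervals $f^k(J_n)$, $0\le k<q_n$. The chart of such a cylinder is the diffeomorphism $\alpha=f^k|J_n$, and its main endpoint is $\alpha(0)$. For $0\le i<p_n$, its $i$-th child is the cylinder with chart $\alpha f_n^i|J_{n+1}$.*

The two endpoints of a cylinder are the main endpoints of its children $0$ and $1$. Hence every endpoint of $A_f$ is the main endpoint of all small cylinders containing it.

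We use the real bounds in the following form. They are due to Sullivan [S2]; see [MS, Chapter VI], and [LS, §2.1] for arbitrary real exponents.

**Lemma 1** (The real bounds). *There are $\tau,C>0$ and a complex neighborhood $W$ of $[0,1]$ such that the following hold at all large levels.*

*(a) Each child of a cylinder $I$, and each gap between consecutive children, has length at least $\tau|I|$.*

*(b) Each chart, rescaled to a diffeomorphism $\hat\alpha$ of $[0,1]$, satisfies $C^{-1}\le|D\hat\alpha|\le C$ and $|D^2\hat\alpha|\le C$.*

*(c) Every limit of rescaled charts, as the level tends to infinity, extends univalently to $W$.*

By (a), the two gaps adjacent to a cylinder $I$ have length at least $\tau|I|$.

### §2.2 Towers and models.

Take $x_i\in A_f$ and $r_i\to0$. Choose $n_i$ so that the cylinder of level $n_i$ containing $x_i$ has length comparable to $r_i$. By Lemma 1 we may pass to a subsequence along which the following hold for every $n\in\mathbf Z$.

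- The permutation $\sigma_{n_i+n}$ is eventually constant.
- The mappings $f_{n_i+n}$, rescaled by $R_{n_i}$, converge in $C^1$ to a mapping $F_n$.
- The sets $A_f/R_{n_i}$ converge on bounded intervals to a closed set $Y\subset[0,\infty)$.
- The sets $(A_f-x_i)/r_i$, with their cylinders and charts, converge to a closed set $K\ni0$ with cylinders and charts.

**Definition 2.** *The sequence $(F_n)_{n\in\mathbf Z}$ is a tower. Together with $Y$, $K$ and the charts, it is a model of $f$.*

We keep the notation $J_n=[0,R_n]$ and $p_n$ for a tower. For $j\le n$, the symbol $q_n/q_j$ means $p_j\cdots p_{n-1}$. A model has the following properties.

**(M1)** We have $F_n=|\phi_n|^\ell$, where $\phi_n$ is an analytic diffeomorphism near $J_n$ vanishing at an interior point $z_n$. Moreover $F_n(0)=R_n$ and $F_{n+1}=F_n^{p_n}|J_{n+1}$. The mapping $F_n$ acts on $Y\cap J_n$ as an adding machine.

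**(M2)** Both $Y$ and $K$ have cylinders of every level $n\in\mathbf Z$. Their charts are analytic on $J_n$ and satisfy Lemma 1. Every bounded part of $Y$ or $K$ lies in a cylinder.

**(M3)** The cycles of $F_j$ are exactly those formed by the cylinders of levels $n\ge j$ in $J_j$.

To see (M3), note that the interval at $0$ of any cycle lies between some $J_{n+1}$ and $J_n$. A strictly intermediate cycle would be visible in $\sigma_n$, so it would also be a cycle of $f$. There is no such cycle.

The class of models is preserved by rescaling $K$, by moving the origin to another point of $K$, and by taking limits. It is compact up to renumbering the levels and rescaling the tower. By Lemma 1(c), convergence of models includes $C^2$ convergence of their charts.

A *fold* of $F_j^k$ is a point $y$ with $F_j^i(y)=z_j$ for some $0\le i<k$. Away from its folds, $F_j^k$ is analytic with nonzero derivative. At a fold its derivative vanishes.

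Every endpoint $e$ of $Y$ has the form $F_j^k(0)$. Let $E_e$ be the corresponding iterate. Letting $j\to-\infty$ defines it on all of $[0,\infty)$. We have $E_0=\mathrm{id}$.

Likewise every endpoint $e$ of $K$ determines a mapping $\alpha_e$ on $[0,\infty)$. On $J_j$ it equals $\alpha F_j^k$, where $\alpha$ is the chart of the cylinder of level $j$ containing $e$ and $e=\alpha F_j^k(0)$.

Both $E_e$ and $\alpha_e$ are analytic diffeomorphisms near $0$. The mapping $\alpha_e$ has no fold in $J_n$ exactly when $e$ is the main endpoint of a cylinder of level $n$. In that case $\alpha_e|J_n$ is the chart of that cylinder.

**Lemma 2.** *For $k\ge1$ and a chart $\alpha$ of level $j$, neither $F_j^k$ nor $\alpha F_j^k\alpha^{-1}$ is affine on any interval. Consequently, if $|DE_e|/|DE_{e'}|$ is constant near $0$, then $e=e'$.*

*Proof.* Each monotone branch is analytic in its interior and has a fold at one of its ends. An affine branch cannot have zero derivative there. If $e\ne e'$, then one of $E_e,E_{e'}$ is the other followed by some $F_j^k$ with $k\geq1$. This gives the second statement. ∎

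We often use the *stability of gaps*. Suppose a sequence of sets and of equivalences between them converges. A gap approximating a given gap of the limit is sent to a gap overlapping the expected one, and hence equal to it. Thus any finite list of statements that the limit equivalence matches cylinders, main endpoints and numbered children also holds for the late terms of the sequence.

### §2.3 Conformal measures.

**Definition 3.** *A nonzero locally finite measure $\mu$ on $K$ is $\delta$-conformal if there is a measure $m$ on $Y$ such that $\alpha^*\mu=|D\alpha|^\delta m$ for every chart $\alpha$. The same definition applies to $A_f$.*

For such a measure, $E_e^*m=|DE_e|^\delta m$ near $0$. By Lemma 1, each child carries a definite fraction of the mass of its parent, for both $\mu$ and $m$. So these measures have full support and no atoms. Their normalized magnifications have subsequential limits, which are again $\delta$-conformal.

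**Lemma 3.** *(a) Suppose $h$ is a bi-Lipschitz equivalence between $A_f$ and $A_g$. Then there are $\delta\in(0,1]$ and $\delta$-conformal measures $\mu,\tilde\mu$ on these sets such that $h^*\tilde\mu=\rho\mu$ on a cylinder, with $\rho$ bounded above and away from zero.*

*(b) Suppose a model of $f$ and a model of $g$ have the same set $K$. Then for some $\delta\in(0,1]$ there is a measure on $K$ which is $\delta$-conformal for both.*

*Proof.* Let $\delta$ be the exponent of convergence of $\sum|U|^s$, summed over the gaps inside a cylinder. It does not depend on the cylinder, because cylinders of one level are diffeomorphic. Lemma 1(a) gives $0<\delta\le1$.

Patterson's lemma [P] provides a positive function $w$ with the following two properties. First, $w(tr)/w(r)\to1$ as $r\to0$, locally uniformly in $t>0$. Second, $\sum w(|U|)|U|^s$ converges for $s>\delta$ and diverges at $s=\delta$.

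Put mass $c_s\,w(|U|)|U|^s$ at the left endpoint of each bounded gap $U$, where $c_s$ normalizes the mass of a fixed cylinder. Let $\mu$ be a weak limit as $s\downarrow\delta$.

Since $c_s\to0$, only arbitrarily small gaps contribute to the limit. Thus $\mu$ transforms by $|Du|^\delta$ under every $C^1$ diffeomorphism $u$ between pieces of the set. The construction refers only to the set, so (b) follows.

For (a), note that $h$ matches gaps and changes their lengths by bounded factors. Use the same $\delta$, $w$, $c_s$ and a common subsequence for $A_f$ and $A_g$. ∎

## §3 The Classification

### §3.1 Pairs of models.

Fix $f$, $g$, $\delta>0$ and $L\ge1$. For a model of $g$, we write $G_n$ for the tower, $\beta$ for the charts, and a tilde on the other objects.

**Definition 4.** *A pair consists of a model of $f$, a model of $g$, $\delta$-conformal measures $\mu,\tilde\mu$, and an $L$-bi-Lipschitz homeomorphism $H$ of the line such that*
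$$H(0)=0,\qquad H(K)=\tilde K,\qquad H_*\mu=\tilde\mu .$$

We identify pairs that differ by renumbering levels, rescaling the towers, or multiplying both measures by one constant. The pairs then form a compact space. Magnification, which replaces $K$, $\tilde K$, $H(x)$ by $K/r$, $\tilde K/r$, $H(rx)/r$, is a continuous flow on it.

**Definition 5.** *A cylinder $I$ of $K$, of level $n$ and with chart $\alpha$, is matched if the following holds. There is a cylinder $\tilde I$ of $\tilde K$, of some level $n'$ and with chart $\beta$, such that $H(I)=\tilde I$, the mapping $u=\beta^{-1}H\alpha$ is increasing, and $uF_n=G_{n'}u$ on $Y\cap J_n$.*

By (M3), the children of a matched cylinder are matched, with their numbering preserved. Both theorems will follow from the next statement.

**Proposition 1.** *If a pair exists, then $\ell_f=\ell_g$. In every pair, every cylinder is matched.*

We prove it through Lemmas A1 to A5.

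For a monotone mapping $u$ from part of $Y$ to $\tilde Y$, the *Jacobian* is defined by $u^*\tilde m=(\operatorname{Jac}u)\,m$. We use the same word for mappings from $Y$ to itself. For $u=\beta^{-1}H\alpha$ we have
$$\operatorname{Jac}u(y)=\frac{|D\alpha(y)|^\delta}{|D\beta(u(y))|^\delta}. \tag{1}$$

**Lemma A1.** *For each $M$ there is $\eta>0$ with the following property. Suppose $S$ is an increasing $M$-bi-Lipschitz mapping of $Y\cap J_n$ onto an initial segment of $Y$, and $|\operatorname{Jac}S-1|\le\eta$. Then $S$ is the identity.*

*Proof.* Suppose $S$ fixes the left endpoint $a$ of a cylinder $I\subset J_n$. This is true for $I=J_n$. Let $U$ be a gap between two children of $I$.

The image of $U$ is a gap $U'$ of length at least $\tau|I|/M$. The masses between $a$ and $U$ and between $a$ and $U'$ differ by at most $\eta\,m(I)$. The last child of $I$ carries a definite fraction of $m(I)$, so $U'\subset I$ when $\eta$ is small.

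Gaps in $I$ of length at least $\tau|I|/M$ appear within a bounded number of generations. Any two of them therefore enclose mass at least $c(M)\,m(I)$. If $\eta<c(M)$, then $U'=U$.

So $S$ fixes the left endpoints of all children of $I$. By induction it fixes a dense subset of $Y\cap J_n$. ∎

**Lemma A2.** *Being matched is an open condition on a pair with a distinguished cylinder.*

*Proof.* Let $I$ be matched in some pair. Number the levels so that $n'=n$. Put
$$T=\alpha F_n\alpha^{-1},\qquad \tilde T=\beta G_n\beta^{-1}.$$
These are analytic on the $0$-th children of $I$ and $\tilde I$, and they are not affine, by Lemma 2. Choose a cylinder $I^*$ in the $0$-th child of $I$, of some level $N$, such that $D^2T\ne0$ on $I^*$ and $D^2\tilde T\ne0$ on $H(I^*)$.

Now consider a nearby pair, and keep the same letters. The two inequalities persist. By stability of gaps, $H$ still matches the cylinders in $I$ down to level $N+2$, with their main endpoints and numbering.

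Let $N'$ be $N$ or $N+2$, and let $0\le k<q_{N'}/q_n$. The mapping $u^{-1}G_n^{-k}uF_n^k$ of $Y\cap J_{N'}$ is uniformly bi-Lipschitz. Its Jacobian is close to $1$, by (1), because this mapping is the identity in the original pair. Lemma A1 gives
$$uF_n^k=G_n^ku\quad\text{on } Y\cap J_{N'}. \tag{2}$$

Write $I^*=\alpha F_n^k(J_N)$. Here $p_n$ divides $k$, so (2) applies to both $k$ and $k+1$. Hence $HT=\tilde TH$ on $K\cap I^*$. Since $H$ preserves the measures,
$$|DT|=|D\tilde T|\circ H\quad\text{on }K\cap I^* .$$
Both derivatives are analytic diffeomorphisms on the intervals concerned. So $H$ agrees on $K\cap I^*$ with an analytic diffeomorphism. By (2), $u$ agrees on $Y\cap J_N$ with an analytic diffeomorphism $\bar u:J_N\to\tilde J_N$.

Put $q=q_N/q_n$, and apply (2) with $N'=N+2$ and $k=q,\,2q$. We get $\bar uF_N=G_N\bar u$ on $Y$ near $0$ and near $R_N$. Each side of this equation has exactly one fold. Analytic continuation from the two ends shows that the folds coincide and that the equation holds on all of $J_N$.

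Together with (2), this gives $u(F_n^k(0))=G_n^k(0)$ for every $k\ge0$. These points are dense, so $I$ is matched in the nearby pair. ∎

### §3.2 Germs at an endpoint.

**Definition 6.** *An admissible germ from $Y$ to $\tilde Y$ is the germ at $0$ of an increasing bi-Lipschitz mapping between initial segments of these sets, with continuous positive Jacobian. A symmetry is an admissible germ from $Y$ to itself.*

By Lemma A1, an admissible germ is determined by its Jacobian at $0$. We call it *differentiable* if $u(y)/y$ has a limit as $y\to0$ in $Y$.

Every endpoint $e$ of $K$ gives an admissible germ
$$u_e=\beta_{H(e)}^{-1}H\alpha_e .$$

**Lemma A3.** *Suppose $u$ is an increasing, locally bi-Lipschitz mapping of $Y$ onto $\tilde Y$ with constant Jacobian. Let $e\ne0$ be an endpoint of $Y$. Suppose the germ $v=\tilde E_{u(e)}^{-1}uE_e$ also has constant Jacobian. Then for some $c>0$,*
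$$|DE_e(y)|=c\,|D\tilde E_{u(e)}(v(y))|\quad\text{for } y\in Y \text{ near } 0, \tag{3}$$
*and $v$ is differentiable. The same holds for mappings from $Y$ to itself.*

*Proof.* Taking Jacobians in $uE_e=\tilde E_{u(e)}v$ gives (3). The left side is analytic and, by Lemma 2, not constant. Comparing the first nonconstant terms of the two sides gives
$$Ay^a(1+o(1))=B\,v(y)^b(1+o(1))$$
with $A,B\ne0$. Since $v$ is bi-Lipschitz, $a=b$. Hence $v(y)/y$ converges. ∎

We call a pair *recurrent* if it is the limit of its own magnifications along some sequence $r_i\to0$. Every nonempty compact invariant set of pairs contains a recurrent one, namely any member of a minimal subset.

For a recurrent pair there are levels $n_i,\tilde n_i\to\infty$ with two properties.

- The cylinders of $K$ and $\tilde K$ of these levels which contain $0$ have lengths comparable to $r_i$.
- The two towers, rescaled by $R_{n_i}$ and $\tilde R_{\tilde n_i}$, converge to themselves, together with their normalized measures. Here we normalize $R_0=\tilde R_0=1$.

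**Lemma A4.** *In a recurrent pair, every admissible germ from $Y$ to $\tilde Y$ extends to an increasing, locally bi-Lipschitz mapping of $Y$ onto $\tilde Y$ with constant Jacobian. If the germ is differentiable, the extension is linear. The same holds for symmetries of $Y$ and of $\tilde Y$.*

*Proof.* Let $S$ be a symmetry of $Y$. A subsequence of $S(R_{n_i}y)/R_{n_i}$ converges to a bi-Lipschitz mapping of $Y$ onto itself, with constant Jacobian $\operatorname{Jac}S(0)$. By Lemma A1 this limit has the germ $S$. It is linear if $S$ is differentiable. The same argument applies to $\tilde Y$.

For germs from $Y$ to $\tilde Y$ there are two cases.

*Case 1: $Y$ has no symmetry other than the identity.* Then there is exactly one admissible germ $u$ from $Y$ to $\tilde Y$, and $u_e=u$ for every endpoint $e$ of $K$. By (1), the ratio
$$|D\alpha_e(0)|\,/\,|D\beta_{H(e)}(0)|$$
does not depend on $e$.

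Let $e$ be the main endpoint of the cylinder of level $n_i$ containing $0$. The gap at $e$ has length at least a constant times $r_i$, and so does the gap at $H(e)$. Hence $H(e)$ is the main endpoint of a cylinder of length comparable to $r_i$. This cylinder lies within $O(r_i)$ of the origin, so its level is $\tilde n_i+O(1)$. By Lemma 1(b),
$$|D\alpha_e(0)|\,R_{n_i}\asymp r_i\asymp|D\beta_{H(e)}(0)|\,\tilde R_{\tilde n_i}.$$

It follows that $R_{n_i}\asymp\tilde R_{\tilde n_i}$. So a subsequence of $u(R_{n_i}y)/\tilde R_{\tilde n_i}$ converges to a bi-Lipschitz mapping of $Y$ onto $\tilde Y$ with constant Jacobian. By uniqueness its germ is $u$. It is linear if $u$ is differentiable.

*Case 2: $Y$ has a symmetry $S\ne\mathrm{id}$.* We first find a linear one. Extend $S$ as above, and take an endpoint $e\ne0$. The symmetry
$$v=E_{S(e)}^{-1}SE_e$$
has constant Jacobian. It is differentiable by Lemma A3, and hence linear.

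If $v$ were the identity, then (3) and Lemma 2 would give $S(e)=e$. Comparing the masses of $[0,e]$ and its image would give $\operatorname{Jac}S=1$, and so $S=\mathrm{id}$. Thus $v\neq\mathrm{id}$. Passing to the inverse if necessary, we obtain a symmetry $V(y)=ay$ with $0<a<1$.

Let $u$ be an admissible germ from $Y$ to $\tilde Y$. Then $\tilde V=uVu^{-1}$ is a symmetry of $\tilde Y$. It therefore extends to $\tilde Y$ with constant Jacobian, which equals that of $V$. Hence
$$\operatorname{Jac}u(ay)=\operatorname{Jac}u(y).$$
By continuity at $0$, the Jacobian of $u$ is constant. The formula $u=\tilde V^{-k}uV^k$ extends $u$ to $Y$.

If $u$ is differentiable, then $\tilde V$ is differentiable with derivative $a$, and hence linear. So $u(y)=a^{-k}u(a^ky)$ for all $k$. Letting $k\to\infty$ shows that $u$ is linear. ∎

**Lemma A5.** *In a recurrent pair, $\ell_f=\ell_g$. Every admissible germ from $Y$ to $\tilde Y$ is linear and conjugates the two towers, up to a shift of levels.*

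*Proof.* Let $u$ be an admissible germ, extended by Lemma A4. Choose an endpoint $e\ne0$. By Lemmas A3 and A4, the germ $v=\tilde E_{u(e)}^{-1}uE_e$ is linear and maps $Y$ onto $\tilde Y$.

We show in Steps 1 to 3 that $v$ conjugates the towers. For these steps, use $v$ to identify $\tilde Y$ with $Y$.

*Step 1: continuation through the fold.* Fix a level $n'$, and write $G=G_{n'}$ and $\tilde J_{n'}=[0,R]$. The germ $E_R^{-1}G$ is a differentiable symmetry of $Y$. By Lemma A4 it is $y\mapsto ay$, where $aY=Y$.

Choose $j$ so negative that $J_j$ contains both $R$ and $aR$, and write $E_R=F_j^k$ on $J_j$. Then
$$G(y)=F_j^k(ay) \tag{4}$$
on $Y$ near $0$.

By analytic continuation, (4) holds up to the fold $z$ of $G$. Moreover $az$ is a fold of $F_j^k$, with value $0$. Since $0$ is not periodic, the first $k$ points of the orbit of $az$ meet $z_j$ only at time $k-1$. Hence near $z$,
$$F_j^k(ay)=|\chi(y)|^{\ell_f},$$
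where $\chi(y)=\phi_j(F_j^{k-1}(ay))$ is analytic with a simple zero at $z$.

On the other hand, $G=|\tilde\phi_{n'}|^{\ell_g}$. Comparing the two expressions to the left of $z$ gives $\ell_f=\ell_g$ and $\chi=\pm\tilde\phi_{n'}$. So (4) continues past $z$, and it holds on all of $[0,R]$.

*Step 2: $a=1$.* Put $B=Y\cap[0,R]$. Since $G(B)=B$, equation (4) shows that $F_j^k$ maps $Y\cap[0,aR]$ onto $B$.

The adding machine $F_j$ is a homeomorphism of $Y\cap J_j$ preserving a probability measure of full support. The two sets therefore have equal measure. Both $R$ and $aR$ are limits of points of $Y$ from the left, so $a=1$.

*Step 3: $B$ belongs to a cycle of $F_j$.* We now have $G=F_j^k$ on $[0,R]$, and $F_j^i$ is monotone there for $i<k$. The set $B$ is the closure of the orbit of $0$ under $F_j^k$. In an adding machine, the images of such a set are equal or disjoint.

If $F_j^d(B)=B$ for some $0<d<k$, then monotonicity gives $F_j^{2d}(0)=0$, which is impossible. So the sets $F_j^i(B)$, $0\le i<k$, are disjoint.

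Suppose $y\in Y\cap F_j^i([0,R])$. Then $F_j^{k-i}(y)\in B$, and injectivity of $F_j$ on $Y\cap J_j$ gives $y\in F_j^i(B)$. So the convex hulls of these sets are disjoint too, and they form a cycle.

By (M3), $[0,R]=J_n$ and $G=F_n$ for some $n$. Exchanging the roles of the two towers, we conclude that they coincide up to a shift of levels.

*Step 4: $u=v$.* Since $v$ conjugates the towers, $\tilde E_{u(e)}v=vE_{e'}$, where $e'=v^{-1}(u(e))$. By (3), the ratio $|DE_e|/|DE_{e'}|$ is constant near $0$. Lemma 2 gives $e'=e$, that is, $u(e)=v(e)$.

Both $u$ and $v$ have constant Jacobian, and they map $Y\cap[0,e]$ onto the same set. Their Jacobians are therefore equal, and Lemma A1 gives $u=v$ as germs. ∎

*Proof of Proposition 1.* If a pair exists, then a recurrent pair exists, and Lemma A5 gives $\ell_f=\ell_g$.

We next show that every cylinder of a recurrent pair is matched. Let $I$ have level $n$ and main endpoint $e$. By Lemma A5, $u_e$ is linear and conjugates $F_n$ on $J_n$ to some $G_{n'}$ on $\tilde J_{n'}$. Its Jacobian is constant, so (1) gives
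$$|D\alpha_e|=c\,|D\beta_{H(e)}|\circ u_e \tag{5}$$
on $Y$ near $0$.

The left side is analytic and nonzero on $J_n$. By continuation, $\beta_{H(e)}$ has no fold in $\tilde J_{n'}$, and (5) holds throughout $J_n$. Thus $\beta_{H(e)}|\tilde J_{n'}$ is the chart of a cylinder.

The mapping $\beta_{H(e)}u_e\alpha_e^{-1}$ on $K\cap I$ is monotone, and by (5) it multiplies the measure by a constant. It agrees with $H$ near $e$, so this constant is $1$. Two monotone measure preserving mappings onto segments of $\tilde K$, starting at the same endpoint, coincide. Hence this mapping equals $H$ on $K\cap I$, and $I$ is matched.

Finally, suppose some pair has an unmatched cylinder. Move the origin into that cylinder. All larger cylinders containing the origin are then unmatched. Let $\mathcal B$ be the set of pairs in which every cylinder containing the origin is unmatched.

By Lemma A2, $\mathcal B$ is closed. The same lemma shows that $\mathcal B$ contains every limit of the magnifications of our pair as $r\to\infty$. So $\mathcal B$ is nonempty, compact and invariant. It contains a recurrent pair, which contradicts what we have just proved. ∎

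### §3.3 The proofs of the theorems.

Let $h$ be an equivalence between $A_f$ and $A_g$. Call a cylinder of $A_f$ *respected* if $h$ maps it onto a cylinder of $A_g$, sending main endpoint to main endpoint and the $i$-th child to the $i$-th child for every $i$. The two cylinders then carry the same permutation.

Suppose $x_i\in I_i\cap A_f$, where the $I_i$ are cylinders with $r_i=|I_i|\to0$. Suppose the mappings
$$H_i(y)=\frac{h(x_i+r_iy)-h(x_i)}{r_i}$$
converge to the mapping $H$ of a pair, and the sets converge to the models of that pair. Then Proposition 1 and stability of gaps show that $I_i$ is respected for all large $i$.

*Proof of Theorem A.* Take $\mu$, $\tilde\mu$ and $\rho$ from Lemma 3(a). Let $I_n(x)$ be the cylinder of level $n$ containing $x$. By martingale convergence there is a point $x$ with $0<\rho(x)<\infty$ and
$$\frac1{\mu(I_n(x))}\int_{I_n(x)}|\rho-\rho(x)|\,d\mu\longrightarrow0 .$$

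Magnify at $x$ by the lengths $|I_n(x)|$. Divide $\mu$ by $\mu(I_n(x))$, and divide $\tilde\mu$ by $\rho(x)\mu(I_n(x))$. Every subsequence has a further subsequence along which the sets, the measures and the mappings converge.

Every bounded part of the limit set $K$ lies in a cylinder containing the origin. The choice of $x$ therefore gives $H_*\mu=\tilde\mu$ in the limit, so the limit is a pair.

Proposition 1 gives $\ell_f=\ell_g$. It also shows that $I_n(x)$ is respected for all $n\ge n_0$, for some $n_0$. The image of $I_{n+1}(x)$ is then a child of the image of $I_n(x)$. If the image of $I_{n_0}(x)$ has level $m_0$, we obtain
$$\sigma_{n_0+i}(f)=\sigma_{m_0+i}(g)\quad\text{for all } i\ge0. \qquad ∎$$

*Proof of Corollary A1.* Theorem A gives (1)⇒(3). For (3)⇒(2), apply [MP, Theorem 1] to two renormalizations with the same combinatorics. The implication (2)⇒(1) follows by restricting to a smaller interval. ∎

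*Proof of Theorem B.* For (a), magnify at the point $x$ of differentiability. Every limit $H$ is linear and maps $K$ onto $\tilde K$. After identifying these two sets by $H$, Lemma 3(b) supplies measures that make the limit a pair. We conclude as in the proof of Theorem A.

For (b), the limits are linear even when the points $x_i$ vary in a compact part of the domain of $h$. Therefore all sufficiently small cylinders in such a compact part are respected.

Let $f^k(J_n(f))$ be one of these cylinders, and let $g^l(J_m(g))$ be its image. All its descendants are respected. So $g^{-l}hf^k$ preserves the numbering of children in every generation, and it equals $\Theta_{n,m}$ on $A_f\cap J_n(f)$. ∎

*Proof of Corollary B1.* Apply Theorem B(b) with $g=f$. Since the combinatorics is not eventually periodic, $n=m$. Then $\Theta_{n,m}$ is the identity. ∎
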